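\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\tikzset{vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5mm,font=\scriptsize}}
\newcommand{\drawring}{%
  \foreach \k in {0,1,2,3}{
    \node[vx] (x\k) at ({90*\k+45}:3.3) {$x_{\k}$};
    \node[vx] (a\k) at ({90*\k+70}:3.1) {$a_{\k}$};
    \node[vx] (b\k) at ({90*\k+110}:3.1) {$b_{\k}$};
    \node[vx] (c\k) at ({90*\k+120}:2.2) {$c_{\k}$};
    \node[vx] (d\k) at ({90*\k+90}:2.2) {$d_{\k}$};
    \node[vx] (e\k) at ({90*\k+60}:2.2) {$e_{\k}$};}
  \foreach \k/\m in {0/1,1/2,2/3,3/0}{
    \draw (x\k)--(a\k)--(b\k)--(c\k)--(d\k)--(e\k)--(a\k);
    \draw (b\k)--(x\m) (c\k)--(e\m);}}

\begin{document}

\begin{frontmatter}

\title{A Short Construction of Planar Hypohamiltonian Graphs on 40 Vertices}
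\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-Hamiltonian graph is hypohamiltonian when all of its vertex-deleted subgraphs are Hamiltonian. Jooyandeh, McKay, \"Osterg{\aa}rd, Pettersson, and Zamfirescu showed by a computer search that there are at least 25 planar hypohamiltonian graphs of order 40, and at least one of each order from 42 on. Both statements are given here a short proof in which every required cycle is described. The graphs are obtained by gluing a bipartite patch to a patch of pentagons at four vertices. This construction gives 26 graphs of order 40. It also gives order 34 and every order from 36 on, and so recovers the later existence theorems of Tsai and of Durias et al.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

\noindent A graph $G$ is \emph{hypohamiltonian} when $G$ has no Hamiltonian cycle although $G-v$ has one for every vertex $v$. The question whether such a graph can be planar goes back to Chv\'atal \cite{C}. Thomassen \cite{T76} answered it with an infinite family starting at order 105, and smaller examples followed, with 57 vertices (Hatzel \cite{H}), 48 vertices (C.~Zamfirescu and T.~Zamfirescu \cite{ZZ}), and 42 vertices (Wiener and Araya \cite{WA}).

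Jooyandeh, McKay, \"Osterg{\aa}rd, Pettersson, and Zamfirescu \cite{J} then found 25 planar hypohamiltonian graphs of order 40 and showed that every order $n\ge 42$ occurs. Their graphs of order 40 were generated by computer and have no nontrivial automorphisms. Each needs 40 cycles of length 39, which are not listed. The larger orders rest on further examples with 42, 43, and 45 vertices and on an operation of Thomassen \cite{T81} that adds four vertices. Tsai \cite{Ts} later constructed examples of orders 34, 37, 38, and 41, and verified them by computer. Most recently, Durias et al.\ \cite{D} reached every order $n\ge 36$. Their arguments, most of which need no computer, start from Tsai's graphs and follow Hamiltonian cycles through three kinds of local modification.

We prove all of these existence statements directly, and obtain 26 graphs of order 40. No known hypohamiltonian graph is taken as a starting point, and there is no induction. Each of our graphs consists of two patches with four common vertices. One patch is bipartite and forces a Hamiltonian cycle to meet the other in exactly two paths. The other is made of pentagons, and a count modulo 3 shows that two such paths cannot cover it. Vertex deletions are handled in each patch separately: by a table of seven rows for a symmetric graph on 24 vertices, and by a few formulas that hold for bipartite patches of every size.

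Several ingredients come from earlier work. The count modulo 3 is the one behind Grinberg's Theorem \cite{G}. The observation that an unbalanced bipartite patch forces exactly two paths is used by Durias et al.\ \cite[Section~2.2]{D} to exchange one such patch for another. The smallest patch of Section~\ref{sec:bip} differs from one of theirs only in the position of an edge. Our two pentagonal patches are modelled on Tsai's graphs of orders 34 and 37, which are in turn related to a graph of Wiener \cite{W}, and we claim no novelty for them. What is added here is the family of bipartite patches and the short, complete verification.

Section~\ref{sec:pent} treats the pentagonal patches and Section~\ref{sec:bip} the bipartite ones. They are combined in Section~\ref{sec:results}, and Section~\ref{sec:con} contains some closing remarks.

\section{Pentagonal patches}\label{sec:pent}

\noindent Throughout, a single vertex counts as a path, and $|H|$ is the number of vertices of $H$. Let $A$ be the graph on the 24 vertices $x_i,a_i,b_i,c_i,d_i,e_i$, with subscripts modulo 4, that consists of the pentagons $a_ib_ic_id_ie_i$ and the edges
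\[
x_ia_i,\qquad b_ix_{i+1},\qquad c_ie_{i+1}.
\]
We draw $A$ as a ring of eight pentagons between the \emph{outer cycle} $x_0a_0b_0x_1\cdots b_3$ and the \emph{inner cycle} $e_0d_0c_0e_1\cdots c_3$. The vertices $x_i$ are called \emph{terminals}, and $x_i$ and $x_{i+2}$ are \emph{opposite}. The graph $A$ is preserved by the rotation $\sigma$ that adds 1 to each subscript, and by the reflection
\[
\rho:\quad x_i\leftrightarrow x_{1-i},\quad a_i\leftrightarrow b_{-i},\quad c_i\leftrightarrow e_{-i},\quad d_i\leftrightarrow d_{-i}.
\]

We fill the inner cycle with pentagons in two ways; see Figure~\ref{fig:B}. The graph $B_{28}$ is obtained from $A$ by adding a path $t_1t_2t_3t_4$ and the edges
\[
t_1d_1,\quad t_1d_2,\quad t_2e_3,\quad t_3e_1,\quad t_4d_3,\quad t_4d_0.
\]
The graph $B_{31}$ is obtained from $A$ by adding a path $u_1u_2\cdots u_7$ and the edges
\[
u_2u_6,\quad u_1d_0,\quad u_1d_1,\quad u_3c_1,\quad u_4d_2,\quad u_5e_3,\quad u_7d_3,\quad u_7d_0.
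\]
The half-turn $\sigma^2$ extends to an automorphism of $B_{28}$ by $t_j\leftrightarrow t_{5-j}$, and $\rho$ extends to an automorphism of $B_{31}$ by $u_j\leftrightarrow u_{8-j}$. From now on $B$ denotes either of these two graphs.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95]
\drawring
\node[vx] (t1) at (225:1.35) {$t_1$};
\node[vx] (t2) at (225:0.45) {$t_2$};
\node[vx] (t3) at (45:0.45) {$t_3$};
\node[vx] (t4) at (45:1.35) {$t_4$};
\draw (t1)--(t2)--(t3)--(t4) (d1)--(t1)--(d2) (d3)--(t4)--(d0)
      (t2)--(e3) (t3)--(e1);
\end{tikzpicture}
\hfill
\begin{tikzpicture}[scale=0.95]
\drawring
\node[vx] (u1) at (-1,0.95) {$u_1$};
\node[vx] (u2) at (-0.45,0.2) {$u_2$};
\node[vx] (u3) at (-0.85,-0.65) {$u_3$};
\node[vx] (u4) at (0,-1.25) {$u_4$};
\node[vx] (u5) at (0.85,-0.65) {$u_5$};
\node[vx] (u6) at (0.45,0.2) {$u_6$};
\node[vx] (u7) at (1,0.95) {$u_7$};
\draw (u1)--(u2)--(u3)--(u4)--(u5)--(u6)--(u7) (u2)--(u6)
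      (d1)--(u1)--(d0)--(u7)--(d3) (u3)--(c1) (u4)--(d2) (u5)--(e3);
\end{tikzpicture}
\caption{The patches $B_{28}$ and $B_{31}$, of order 28 and 31}
\label{fig:B}
\end{figure}

\begin{lem}\label{lem:no}
The vertices of\/ $B$ cannot be partitioned into two paths all of whose ends are terminals.
\end{lem}

\begin{proof}
Place a new vertex $z$ in the outer face of $B$ and join it to the four terminals. Every face of the resulting plane graph is a pentagon. Suppose that the partition exists, and let $R$ be one of its paths. If $|R|>1$, then $R$ and $z$ form a cycle. The remaining vertices form a path, so they all lie on one side of this cycle. The other side is therefore divided by $f-1$ chords into $f$ pentagons, for some $f$. Counting edges gives $5f=|R|+1+2(f-1)$, so $|R|\equiv 1\pmod 3$. This also holds if $|R|=1$. Adding over the two paths gives $|B|\equiv 2\pmod 3$, which is false for both 28 and 31.
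\end{proof}

Such a partition does exist once any vertex is deleted. By a \emph{cover} of $B-v$ we mean a partition of its vertices into two paths of one of the following types.

\begin{description}
\item[Type 1] For some $i$, one path joins $x_i$ to $x_{i+1}$ and the other joins $x_{i+2}$ to $x_{i+3}$.
\item[Type 2] One path joins two opposite terminals and the other is a single terminal.
\end{description}

\begin{lem}\label{lem:cover}
Any two opposite terminals are joined by a Hamiltonian path of\/ $B$, and\/ $B-v$ has a cover for every vertex\/ $v$ of\/ $B$.
\end{lem}

\begin{table}[htbp]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|}
\hline
Row&Omitted&Paths\\
\hline
1&none&$x_1a_1b_1x_2a_2b_2c_2e_3d_3c_3e_0d_0*d_2e_2c_1d_1e_1c_0b_0a_0x_0b_3a_3x_3$\\
2&$x_1$&$x_0b_3a_3e_3d_3c_3e_0a_0b_0c_0d_0*d_2c_2b_2a_2e_2c_1d_1e_1a_1b_1x_2$,\quad $x_3$\\
3&$a_1$&$x_0a_0e_0d_0*d_2e_2a_2b_2c_2e_3d_3c_3b_3a_3x_3$,\quad $x_1b_0c_0e_1d_1c_1b_1x_2$\\
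4&$e_0$&$x_0a_0b_0c_0d_0*d_2e_2a_2b_2c_2e_3d_3c_3b_3a_3x_3$,\quad $x_1a_1e_1d_1c_1b_1x_2$\\
5&$d_1$&$x_1a_1e_1c_0b_0a_0e_0d_0*d_2c_2b_2a_2e_2c_1b_1x_2$,\quad $x_3a_3e_3d_3c_3b_3x_0$\\
\hline
6&$e_3$&$x_3a_3b_3c_3d_3*d_0e_0a_0b_0c_0e_1d_1c_1e_2d_2c_2b_2a_2x_2b_1a_1x_1$,\quad $x_0$\\
7&$d_3,e_3$&$x_1b_0c_0d_0*d_2c_2b_2a_2e_2c_1d_1e_1a_1b_1x_2$,\quad $x_3a_3b_3c_3e_0a_0x_0$\\
\hline
\end{tabular}
\caption{Paths in $A$ with one gap}
\label{tbl:A}
\end{table}

\begin{proof}
Each row of Table~\ref{tbl:A} lists every vertex of $A$ exactly once, apart from those omitted. Consecutive vertices of a path are adjacent in $A$, except at the \emph{gap} marked $*$. In rows 2--7 the ends are those of a cover, and this remains true after applying $\sigma$ or $\rho$. It remains to close the gaps. In $B_{31}$, \emph{taking the detour} means replacing the edge $d_1c_1$ by the path $d_1u_1u_2u_3c_1$.

The vertices $x_1,a_1,e_0,d_1$ represent all orbits of $\langle\sigma,\rho\rangle$ on $V(A)$. To obtain the Hamiltonian paths, and the covers for $v\in V(A)$, it is thus enough to close the gap in any image of rows 1--5 while picking up all vertices of $B$ outside $A$. Such a gap lies between $d_1$ and $d_3$ or between $d_2$ and $d_0$. In $B_{28}$, the path $t_1t_2t_3t_4$ closes either gap. In $B_{31}$, the path $u_1\cdots u_7$ closes the first. For the second we may assume, by applying $\rho$, that $d_1$ is not omitted. Since $d_1$ has degree 2 in $A$, the edge $d_1c_1$ is then used. We take the detour and close the gap by $d_2u_4u_5u_6u_7d_0$.

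Up to the automorphisms noted above, there are six choices of $v\notin V(A)$. For these we use rows 6 and 7, both of which contain the edge $d_1c_1$.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$v$&Row&Path closing the gap\\
\hline
$t_1$&6&$d_3e_3t_2t_3t_4d_0$\\
$t_3$&7&$d_0t_4d_3e_3t_2t_1d_2$\\
\hline
$u_1$&6&$d_3e_3u_5u_4u_3u_2u_6u_7d_0$\\
$u_3$&7&$d_0u_1u_2u_6u_7d_3e_3u_5u_4d_2$\\
$u_4$&6&$d_3e_3u_5u_6u_7d_0$, and take the detour\\
$u_6$&7&$d_0u_7d_3e_3u_5u_4d_2$, and take the detour\\
\hline
\end{tabular}
\end{center}
In each case the result is a cover of $B-v$.
\end{proof}

\section{Construction of bipartite patches}\label{sec:bip}

\noindent Choose odd integers $p,q,r,s,N$ with
\begin{equation}\label{eq:par}
1<p\le q<r\le s<N,\qquad q-p\le 2,\qquad s-r\le 2.
\end{equation}
This is possible for every odd $N\ge 7$, for instance with $(p,q,r,s)=(3,3,5,5)$. To construct the patch $F$, take a cycle $y_0v_1v_2\cdots v_N$ and place inside it a vertex $h$ adjacent to $y_0,v_2,v_4,\ldots,v_{N-1}$. Outside the cycle place three vertices $y_1,y_2,y_3$, and join
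\[
y_1\text{ to }v_1,v_3,\ldots,v_p,\qquad
y_2\text{ to }v_q,v_{q+2},\ldots,v_r,\qquad
y_3\text{ to }v_s,v_{s+2},\ldots,v_N.
\]
An example is shown in Figure~\ref{fig:F}. The \emph{terminals} of $F$ are $y_0,y_1,y_2,y_3$, with subscripts modulo 4, and again $y_j$ and $y_{j+2}$ are \emph{opposite}. The terminals are pairwise non-adjacent and lie on the outer face in this cyclic order.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\node[vx] (h) at (0,0) {$h$};
\node[vx] (y0) at (90:1.8) {$y_0$};
\foreach \k in {1,...,11}{\node[vx] (v\k) at ({90+30*\k}:1.8) {$v_{\k}$};}
\node[vx] (y1) at (150:3) {$y_1$};
\node[vx] (y2) at (270:2.9) {$y_2$};
\node[vx] (y3) at (0:3.2) {$y_3$};
\draw (y0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--(v8)--(v9)--(v10)--(v11)--(y0)--(h);
\foreach \k in {2,4,6,8,10}{\draw (h)--(v\k);}
\draw (v1)--(y1)--(v3) (v5)--(y2)--(v7) (y3)--(v9);
\draw (y3) to[bend left=35] (v7);
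\draw (y3) to[bend right=35] (v11);
\end{tikzpicture}
\caption{The patch $F$ for $N=11$ and $(p,q,r,s)=(3,5,7,7)$}
\label{fig:F}
\end{figure}

Put $I=\{h,v_1,\ldots,v_N\}$. We call $v_i$ \emph{white} if $i$ is even, and the other vertices of $I$ \emph{black}. Then there are two more black vertices than white ones, no two black vertices are adjacent, and white vertices have only black neighbours.

\begin{lem}\label{lem:F}
The patch\/ $F$ has the following properties.
\begin{enumerate}
\item[(a)] For each\/ $j$, the vertices of\/ $F$ can be partitioned into a path from\/ $y_j$ to\/ $y_{j+1}$ and a path from\/ $y_{j+2}$ to\/ $y_{j+3}$.
\item[(b)] For each\/ $j$, the graph\/ $F-y_j$ has a Hamiltonian path joining\/ $y_{j-1}$ and\/ $y_{j+1}$.
\item[(c)] If\/ $v$ is white, then\/ $F-v$ has a Hamiltonian path joining two opposite terminals.
\item[(d)] If\/ $v$ is black, then two opposite terminals are joined by a path whose set of internal vertices is\/ $I\setminus\{v\}$.
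\end{enumerate}
\end{lem}

\begin{proof}
Write $[i,j]$ for the subpath of $v_1\cdots v_N$ that runs from $v_i$ to $v_j$, upwards or downwards. The relabelling $v_i\leftrightarrow v_{N+1-i}$, $y_1\leftrightarrow y_3$ turns $F$ into another patch satisfying \eqref{eq:par}. We refer to it as \emph{reversal}.

(a) Take $y_0v_1y_1$ and $y_2\,[q,2]\,h\,[q+1,N]\,y_3$. The other pairing follows by reversal.

(b) For $j=0,1,2$ take
\begin{align*}
P_0&=y_1\,[1,q]\,y_2\,[r,q+1]\,h\,[r+1,N]\,y_3,\\
P_1&=y_0\,[1,r-1]\,h\,v_{N-1}v_N\,y_3\,[N-2,r]\,y_2,\\
P_2&=y_1\,v_1\,y_0\,v_Nv_{N-1}\,h\,[2,N-2]\,y_3.
\end{align*}
The case $j=3$ follows by reversal.

(c) Let $v=v_i$. By reversal we may assume that $i<r$. If $i<p$, replace $v_i$ by $y_1$ in $P_1$. If $q<i<r$, replace $v_i$ by $y_2$ in $P_2$. Otherwise $i=p+1=q-1$, and we take
\[
y_0\,v_1\,y_1\,[p,2]\,h\,v_{N-1}v_N\,y_3\,[N-2,q]\,y_2.
\]

(d) For $v=h$ take $y_1\,[1,N]\,y_3$. For $v=v_i$ with $1<i<N$, replace $v_i$ by $h$ in this path. For $v=v_1$ take $y_1v_3v_2h\,[4,N]\,y_3$. The case $v=v_N$ follows by reversal.
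\end{proof}

\section{Results}\label{sec:results}

\noindent For $k\in\{0,1\}$, let $G(B,F,k)$ be the graph obtained from disjoint copies of $B$ and $F$ by identifying $y_j$ with $x_{j+k}$ for each $j$. Its order is $|B|+N+1$.

\begin{theo}\label{theo:main}
Every graph\/ $G=G(B,F,k)$ is planar and hypohamiltonian.
\end{theo}

\begin{proof}
Both patches have their terminals on the outer face in the same cyclic order. Drawing them in the two hemispheres of a sphere shows that $G$ is planar.

Suppose that $G$ has a Hamiltonian cycle, and let $w$ be the number of white vertices. The cycle has $2(w+2)$ edges at black vertices, and exactly $2w$ of these lead to white vertices. So it has exactly four edges between $I$ and $B$. Deleting $I$ from the cycle therefore leaves two paths that partition $V(B)$ and end in terminals. This contradicts Lemma~\ref{lem:no}.

We now assemble a Hamiltonian cycle of $G-v$ from Lemma~\ref{lem:cover} and parts (a)--(d) of Lemma~\ref{lem:F}.

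If $v\in V(B)$, take a cover of $B-v$. A cover of Type 1 is completed by the paths of (a) that pair the terminals in the other way. For a cover of Type 2, let $y_j$ be the terminal opposite its single terminal. The long path of the cover and the path of (b) in $F-y_j$ form the cycle.

If $v$ is white, let the path of (c) join $x_i$ and $x_{i+2}$. A cover of $B-x_{i+1}$ can only consist of the single terminal $x_{i+3}$ and a path from $x_i$ to $x_{i+2}$. The latter path completes the cycle.

If $v$ is black, combine the path of (d) with a Hamiltonian path of $B$ having the same ends.
\end{proof}

\begin{cor}\label{cor:orders}
A planar hypohamiltonian graph on\/ $n$ vertices exists for\/ $n=36$ and for all\/ $n\ge 38$.
\end{cor}

\begin{proof}
Use $B_{28}$ and $N=n-29$ if $n$ is even, and $B_{31}$ and $N=n-32$ if $n$ is odd.
\end{proof}

\begin{theo}\label{theo:40}
At least\/ $26$ pairwise non-isomorphic planar hypohamiltonian graphs have order\/ $40$.
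\end{theo}

\begin{proof}
For $N=11$, condition \eqref{eq:par} has 5, 6, and 2 solutions with $q=3$, $5$, and $7$, respectively. With the two values of $k$, this gives 26 graphs $G(B_{28},F,k)$ of order 40. Let $\varphi$ be an isomorphism from $G(B_{28},F,k)$ to $G(B_{28},F',k')$. We show that $k=k'$ and $F=F'$.

In either graph, $h$ has degree 6, $y_0$ has degree 5, and all vertices other than $h$ and the terminals have degree at most 4. Thus $hy_0$ is the only edge with both ends of degree at least 5, and $\varphi$ sends $h$ to $h$ and $y_0$ to $y_0$. It then preserves the set of white vertices, which are the other neighbours of $h$, and the set of black vertices, which are the neighbours of the white ones. Hence $\varphi$ restricts to an automorphism of $B_{28}$ that permutes the terminals.

This automorphism preserves the outer cycle, which is induced by the terminals and their neighbours. The only vertices of degree 4 in $B_{28}$ are $e_1$ and $e_3$, so it sends $(a_1,x_1)$ to $(a_1,x_1)$ or to $(a_3,x_3)$. On the outer cycle it is therefore the identity or $\sigma^2$. Since $\varphi(x_k)=x_{k'}$ with $k,k'\in\{0,1\}$, we conclude that $k=k'$ and that $\varphi$ fixes every terminal. It then fixes $v_1$, the only common neighbour of $y_0$ and $y_1$, and so it fixes every vertex of the induced path $v_1\cdots v_{11}$. Thus $F=F'$.
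\end{proof}

Corollary~\ref{cor:orders} and Theorem~\ref{theo:40} contain the two results of \cite{J} quoted in the introduction. The two remaining known orders come from the configuration of five quadrilaterals used in \cite{J,Ts}, which can serve as the patch with $N=5$.

\begin{theo}[Tsai \cite{Ts}]
Planar hypohamiltonian graphs of orders\/ $34$ and\/ $37$ exist.
\end{theo}

\begin{proof}
Let $F$ consist of the cycle $y_0v_1y_1v_3y_2v_5y_3h$ and, inside it, a vertex $v_2$ adjacent to $v_1,v_3,h$ and a vertex $v_4$ adjacent to $v_3,v_5,h$. The terminals and the colouring have the same properties as before. The proof of Theorem~\ref{theo:main} therefore applies once (a)--(d) are checked, and it gives orders $28+6$ and $31+6$.

The two reflections of $F$ generate a group that is transitive on the terminals and on each of $\{v_1,v_5\}$, $\{v_2,v_4\}$, and $\{h,v_3\}$. For (a), take $y_0v_1y_1$ with $y_2v_3v_2hv_4v_5y_3$, and $y_1\,[1,5]\,y_2$ with $y_3hy_0$. For (b), take $y_0\,[1,4]\,hy_3v_5y_2$. For (c), replace $v_2$ by $y_1$ in this path. For (d), take $y_1\,[1,5]\,y_3$ and $y_1v_3v_2hv_4v_5y_3$.
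\end{proof}

\section{Conclusions}\label{sec:con}

\noindent Every order for which a planar hypohamiltonian graph is known can be obtained by one gluing argument and checked by hand. The argument concerns existence only. We do not claim that our graphs of order 40 are those found in \cite{J}, or that they lie in the class of 4-face deflatable graphs searched there. The non-existence results of that paper, such as the one for girth 5, still depend on exhaustive computation.

Order 35 is not reached, nor is any order below 34, which Durias et al.\ \cite{D} conjecture to be the minimum. Apart from planarity with the terminals in order on one face, the proof of Theorem~\ref{theo:main} uses only Lemmas~\ref{lem:no} and~\ref{lem:cover} about $B$. A patch with these properties on 29 vertices would settle order 35, and one on fewer than 28 vertices would disprove the conjecture.

\end{document}
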